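\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb R}
\def\B{\mathfrak B}
\def\dist{{\rm dist}}
\newcommand{\dB}{\mathrm{d}_{B}}

\begin{document}

\title{Embedding sets with finite box-counting dimension: a short proof of the Margaris--Robinson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In 2018, Margaris and Robinson [arXiv:1811.03872] showed that if a compact subset of a Banach space has finite box-counting dimension and thickness exponent $\tau<1$, then almost every linear map into a Euclidean space of large enough dimension embeds it with a H\"older continuous inverse. We give a short, self-contained proof with the full range of H\"older exponents. It compares the random map with a seminorm for which the required probability estimate is just the volume of a Euclidean ball. Changing one lemma and using Gaussian coefficients extends the result to $\tau<2$, with an exponent that is asymptotically sharp.
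\end{abstract}

\section{Introduction}

How regular can the inverse be when a compact subset $X$ of a real Banach space $\B$ is embedded linearly into $\R^k$? The existence of such embeddings for finite-dimensional sets goes back to Ma\~n\'e \cite{Man}. H\"older continuity of the inverse was obtained by Ben-Artzi et al.\ \cite{BA} in Euclidean spaces and by Foias \& Olson \cite{FO} in Hilbert spaces. The H\"older exponents that concern us depend on two quantities.

\begin{definition}
Write $N(X,\epsilon)$ for the least number of $\epsilon$-balls, centred at points of $X$, whose union contains $X$. The (upper) box-counting dimension of $X$ is
\[\dB(X)=\limsup_{\epsilon\to0}\frac{\log N(X,\epsilon)}{-\log\epsilon}.\]
\end{definition}

\begin{definition}
Write $d(X,\epsilon)$ for the least dimension of a linear subspace of $\B$ that passes within $\epsilon$ of every point of $X$. The thickness exponent of $X$ is
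\[\tau(X)=\limsup_{\epsilon\to0}\frac{\log d(X,\epsilon)}{-\log\epsilon}.\]
\end{definition}

The second definition is due to Hunt and Kaloshin \cite{HK}. In 1999 they showed that, in a Hilbert space, almost every linear map into $\R^k$ has a $\theta$-H\"older inverse on the image of $X$ when $0<\theta<(1-2\dB(X)/k)/(1+\tau(X)/2)$. In 2009, Robinson \cite{Rob} obtained a Banach space version in terms of a different quantity, the dual thickness. A version in terms of the thickness itself is the main result of \cite{MR}.

\begin{theorem}[Margaris \& Robinson, 2018]\label{main}
Suppose that $X\subset\B$ is compact, with $\tau(X)<1$ and $\dB(X)<\infty$. If $k>2\dB(X)$ is an integer and
\[0<\theta<\frac{1-\tau(X)}{1+\tau(X)}\left(1-\frac{2\dB(X)}{k}\right),\]
then for $\mu$-almost every linear map $L\colon\B\to\R^k$ there is a constant $C_L$ such that
\begin{equation}\label{holder}
\|x-y\|\le C_L|Lx-Ly|^\theta\qquad\mbox{for all }x,y\in X.
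\end{equation}
Thus $L$ is injective on $X$, and its inverse on $L(X)$ is $\theta$-H\"older.
\end{theorem}

Here $\mu$ is a probability measure on the space $\mathcal L(\B,\R^k)$ of bounded linear maps, which is adapted to $X$ and constructed during the proof.

The only earlier proof that we know is the one in \cite{MR}; see also \cite[Chapter 2]{Mar}. It samples functionals from the unit balls of subspaces of $\B^*$, and so depends on Hunt and Kaloshin's estimate for slabs in convex bodies. It then runs a Borel--Cantelli argument in which three scales must be tuned against each other: the length of $x-y$, the accuracy of an approximating subspace, and the radius of a cover.

Our proof needs neither the slab estimate nor this simultaneous choice of scales. For suitable functionals $g_j$ with $\sum\|g_j\|<\infty$ we put
\[p(z)=\max_j|g_j(z)|\qquad\mbox{and}\qquad Lz=\sum_j g_j(z)\,\xi_j,\]
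where the $\xi_j$ are independent random points of the unit ball of $\R^k$. The idea is to compare $|Lz|$ with $p(z)$ rather than with $\|z\|$. For \emph{every} $z$, whatever its size, the probability that $|Lz|<\delta p(z)$ is at most $\delta^k$. The theorem then splits into two independent inequalities on $X-X$,
\[\|z\|\le C\,p(z)^{(1-t)/(1+t)}\qquad\mbox{and}\qquad p(z)\le C_L|Lz|^\gamma,\]
for $\tau(X)<t<1$ and $0<\gamma<1-2\dB(X)/k$. The first is deterministic and uses only the thickness. The second follows from one union bound and uses only the box-counting dimension.

Several ingredients are inherited. Testing a random series of functionals on a cover of $X-X$ is the method of \cite{HK}. The use of Auerbach functionals comes from \cite{MR}, and our first inequality is a variant of Proposition 2.7 there. That proposition gives a map into a Hilbert space, and composing it with the Hunt--Kaloshin theorem costs a further factor $1+\tau(X)/2$; the summability of $\|g_j\|$ is what lets us avoid this loss. Independent coefficients were used in Hilbert spaces by Robinson \cite{Cube}, together with Ball's cube-slicing theorem.

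Sections \ref{S2} and \ref{S31} contain the complete proof, for a measure $\mu$ that does not depend on $\theta$. In Section \ref{S32} we check that it applies equally to the particular measure chosen in \cite{MR}; only there is a slab estimate needed, and we prove it in a few lines. Finally, Section \ref{S4}, which is not needed for Theorem \ref{main}, treats the range $\tau(X)<2$.

\section{Embeddings from Banach spaces into $c_0$}\label{S2}

We assume throughout that $X$ has at least two points, and write $X-X=\{x-y:x,y\in X\}$. Constants may change from line to line, but never depend on $n$ or $z$. The following elementary fact will be used for both inequalities.

\begin{lemma}\label{opt}
Given $a,b,R>0$ and $\lambda>1$, there is a constant $C$ such that
\[\inf_{n\ge1}\left(\lambda^{an}s+\lambda^{-bn}\right)\le Cs^{b/(a+b)}\qquad\mbox{for all }0\le s\le R.\]
\end{lemma}

\begin{proof}
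If $s=0$, let $n\to\infty$. Otherwise take the least $n\ge1$ with $\lambda^{-(a+b)n}<s/R$. Then $\lambda^{an}s\le R\lambda^{a+b}\lambda^{-bn}$ and $\lambda^{-bn}<(s/R)^{b/(a+b)}$.
\end{proof}

The first inequality says that a certain map $z\mapsto(g_j(z))_j$ into $c_0$ has a H\"older inverse on the image of $X$.

\begin{proposition}\label{det}
Suppose that $X\subset\B$ is compact and $\tau(X)<1$. There are countably many $g_j\in\B^*$, with $\sum_j\|g_j\|\le2$, such that for every $t\in(\tau(X),1)$ the seminorm $p(z)=\max_j|g_j(z)|$ satisfies
\begin{equation}\label{first}
\|z\|\le C_t\,p(z)^{(1-t)/(1+t)}\qquad\mbox{for all }z\in X-X.
\end{equation}
\end{proposition}

We begin with a single subspace, using Auerbach's classical determinant argument.

\begin{lemma}\label{auer}
If $V\subset\B$ is a subspace of dimension $m<\infty$, then there are $f_1,\dots,f_m$ in the unit ball of $\B^*$ such that
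\begin{equation}\label{one}
\|z\|\le\sum_{i=1}^m|f_i(z)|+(m+1)\,\dist(z,V)\qquad\mbox{for all }z\in\B.
\end{equation}
\end{lemma}

\begin{proof}
Choose $f_1,\dots,f_m$ in the unit ball of $V^*$ to maximise $|\det(f_1,\dots,f_m)|$, computed in some fixed basis. By Cramer's rule, every element of that ball has the form $\sum a_if_i$ with $|a_i|\le1$. Hence $\|v\|\le\sum|f_i(v)|$ for $v\in V$. Extend each $f_i$ to $\B$ by the Hahn--Banach theorem. The function $\|z\|-\sum|f_i(z)|$ is then $(m+1)$-Lipschitz on $\B$ and non-positive on $V$, which gives \eqref{one}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
Fix any $\lambda>1$, for instance $\lambda=2$. For $n\ge1$ take a subspace $V_n$ of dimension $d_n=d(X,\lambda^{-n})$ as in the definition of the thickness. Since $t>\tau(X)$, we have
\begin{equation}\label{Vn}
\sup_{x\in X}\dist(x,V_n)\le\lambda^{-n}\qquad\mbox{and}\qquad n^2d_n\le C\lambda^{tn}.
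\end{equation}
Let $f_{n,1},\dots,f_{n,d_n}$ be given by Lemma \ref{auer} for $V_n$, and let the $g_j$ be the functionals
\[\frac{f_{n,i}}{n^2d_n},\qquad n\ge1,\quad 1\le i\le d_n.\]
Then $\sum\|g_j\|\le\sum n^{-2}\le2$; in particular the maximum defining $p$ is attained. For $z\in X-X$ and every $n$, \eqref{one} and \eqref{Vn} give
\[\|z\|\le n^2d_n^2\,p(z)+2(d_n+1)\lambda^{-n}\le C\left(\lambda^{2tn}p(z)+\lambda^{-(1-t)n}\right).\]
Since $p$ is bounded on $X-X$, Lemma \ref{opt} yields \eqref{first}.
\end{proof}

\section{Embeddings into $\R^k$}\label{S3}

\subsection{A measure based on a sequence of functionals}\label{S31}

Take $g_j$ and $p$ from Proposition \ref{det}. Let the $\xi_j$ be independent and uniformly distributed in the Euclidean unit ball of $\R^k$, and define $\mu$ to be the law of the linear map
\[Lz=\sum_jg_j(z)\,\xi_j.\]
The series converges in operator norm, and $\|L\|\le2$.

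\begin{lemma}\label{ball}
With $K=1$ we have
\begin{equation}\label{small}
\mu\{L:|Lz|<\delta\,p(z)\}\le K\delta^k\qquad\mbox{for all }z\in\B,\ \delta>0.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $p(z)>0$. Choose $j$ with $|g_j(z)|=p(z)$ and fix all $\xi_i$ with $i\ne j$. The inequality $|Lz|<\delta p(z)$ then confines $\xi_j$ to a ball of radius $\delta$.
\end{proof}

The second inequality requires nothing of $\mu$ beyond \eqref{small}.

\begin{proposition}\label{rand}
Suppose that a continuous seminorm $p$ on $\B$ and a probability measure $\mu$ on $\mathcal L(\B,\R^k)$ satisfy \eqref{small} for some $K$. If $X\subset\B$ is compact and $0<\gamma<1-2\dB(X)/k$, then for $\mu$-almost every $L$ there is a constant $C_L$ such that
\[p(z)\le C_L|Lz|^\gamma\qquad\mbox{for all }z\in X-X.\]
\end{proposition}

\begin{proof}
Cover $X$ by $N(X,2^{-n})$ balls of radius $2^{-n}$, and let $F_n$ be the set of differences of their centres. By \eqref{small}, the statement
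\begin{equation}\label{net}
|Lw|\ge\delta\,2^{-(1-\gamma)n}p(w)\qquad\mbox{for all }n\ge1\mbox{ and }w\in F_n
\end{equation}
fails with probability at most
\[K\delta^k\sum_{n=1}^\infty N(X,2^{-n})^2\,2^{-k(1-\gamma)n}.\]
The series converges because $k(1-\gamma)>2\dB(X)$. Letting $\delta\to0$, we see that almost every $L$ satisfies \eqref{net} for some $\delta=\delta_L>0$.

Fix such an $L$. Given $z\in X-X$ and $n\ge1$, choose $w\in F_n$ with $\|z-w\|\le2^{1-n}$. Then
\begin{align*}
p(z)\le p(w)+C2^{-n}&\le\delta^{-1}2^{(1-\gamma)n}\left(|Lz|+2^{1-n}\|L\|\right)+C2^{-n}\\
&\le C_L\left(2^{(1-\gamma)n}|Lz|+2^{-\gamma n}\right).
\end{align*}
Since $|Lz|$ is bounded on $X-X$, Lemma \ref{opt} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $t\in(\tau(X),1)$ so close to $\tau(X)$ that
\begin{equation}\label{gamma}
\gamma:=\theta\,\frac{1+t}{1-t}<1-\frac{2\dB(X)}{k}.
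\end{equation}
By Propositions \ref{det} and \ref{rand}, $\mu$-almost every $L$ satisfies
\[\|z\|\le C\,p(z)^{(1-t)/(1+t)}\le C_L|Lz|^\theta\qquad\mbox{for all }z\in X-X.\qedhere\]
\end{proof}

The measure $\mu$ has compact support, being a continuous image of a measure on a product of closed balls. Moreover, the proof of Lemma \ref{ball} is unchanged if a fixed $L_0\in\mathcal L(\B,\R^k)$ is added to $L$. So $L_0+L$ also satisfies \eqref{holder} almost surely; that is, the maps satisfying \eqref{holder} are prevalent in the sense used in \cite{HK}.

\subsection{The measure of Margaris and Robinson}\label{S32}

The measure in \cite{MR}, which we call $\mu'$, is defined as follows. One fixes $\tau\in(\tau(X),1)$ such that \eqref{gamma} holds with $\tau$ in place of $t$. With $\lambda=2^{\theta/(1-\tau)}$, one takes subspaces $V_n$ of dimension $d_n\le C\lambda^{\tau n}$ passing within $\lambda^{-n}/3$ of every point of $X$. The $f_{n,i}$ are norm-one extensions of the coordinate functionals of an Auerbach basis of $V_n$, and $S_n$ is the unit ball of their span in $\B^*$. Then $\mu'$ is the law of $L=(L_1,\dots,L_k)$, where
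\[L_r=\sum_{n=1}^\infty n^{-2}\phi_{r,n}\]
and the $\phi_{r,n}$ are independent and uniformly distributed in $S_n$.

An Auerbach basis consists of unit vectors, so $\|v\|\le\sum_i|f_{n,i}(v)|$ on $V_n$, and \eqref{one} follows as before. Also, \eqref{Vn} and \eqref{gamma} hold for $t$ slightly larger than $\tau$. Hence the seminorm
\[p(z)=\max_{n,i}\frac{|f_{n,i}(z)|}{n^2d_n}\]
satisfies \eqref{first}, and it only remains to check \eqref{small} for $\mu'$. For this we use a form of the slab estimate \cite[Lemma 3.10]{HK}, which follows from a standard homothety argument.

\begin{lemma}\label{slab}
Let $P$ be the uniform probability measure on a symmetric convex body $S\subset\R^m$, and let $\ell$ be a linear functional with $h=\max_S\ell>0$. Then $P(\ell\in I)\le m|I|/h$ for every bounded interval $I$.
\end{lemma}

\begin{proof}
Splitting $I$ at $0$ and using symmetry, we may take $I=[u,v)$ with $u<v\le0$. The homothety of ratio $\rho=(h-v)/(h-u)$, centred at a point of $S$ where $\ell=h$, maps $S\cap\{\ell\ge u\}$ into $S\cap\{\ell\ge v\}$. Thus $P(\ell\ge v)\ge\rho^mP(\ell\ge u)$, and
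\[P(\ell\in I)\le1-\rho^m\le m(1-\rho)\le m|I|/h.\qedhere\]
\end{proof}

Suppose that $p(z)>0$ is attained at $(n,i)$, and apply the lemma to $\ell(\phi)=n^{-2}\phi(z)$ on $S_n$. Since $\pm f_{n,i}\in S_n$, we have $h\ge d_np(z)$. Conditioning on the other terms of $L_r$, we find that $|L_rz|<\delta p(z)$ has probability at most $2\delta$. The $L_r$ are independent, so \eqref{small} holds with $K=2^k$. This proves Theorem \ref{main} for $\mu'$ as well.

\section{Thickness and the sharp exponent}\label{S4}

Margaris and Robinson asked whether their theorem has an extension to $\tau(X)\ge1$. Since the thickness plays no part in Proposition \ref{rand}, we can obtain one by improving the seminorm.

\subsection{Embedding when $\tau(X)<2$}

\begin{theorem}\label{two}
Suppose that $X\subset\B$ is compact, that $\tau(X)<2$, and that $k>2\dB(X)$ is an integer. There is a Gaussian probability measure on $\mathcal L(\B,\R^k)$ for which almost every $L$ satisfies \eqref{holder} whenever
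\[0<\theta<\frac{2-\tau(X)}{2+\tau(X)}\left(1-\frac{2\dB(X)}{k}\right).\]
\end{theorem}

In place of Lemma \ref{auer} we use a dual form of the existence of small `volumetric spanners' \cite{HKM}. The proof by maximising a determinant follows Bhaskara, Mahabadi \& Vakilian \cite{BMV}. Malykhin \cite{Mal} has also applied such spanners to approximation by subspaces.

\begin{lemma}\label{span}
If $V\subset\B$ is a subspace of dimension $m<\infty$, then there are $f_1,\dots,f_{2m}$ in the unit ball of $\B^*$ such that
\[\|z\|\le\Big(\sum_{i=1}^{2m}f_i(z)^2\Big)^{1/2}+(1+\sqrt{2m})\,\dist(z,V)\qquad\mbox{for all }z\in\B.\]
\end{lemma}

\begin{proof}
Assume that $m\ge1$, and use dual bases to identify $V$ and $V^*$ with $\R^m$. Choose $f_1,\dots,f_{2m}$ in the unit ball of $V^*$ to maximise $\det\sum_{i=1}^{2m}f_if_i^T$; the maximum is positive. Given any $f_0$ in that ball, set
\[M=\sum_{i=0}^{2m}f_if_i^T\qquad\mbox{and}\qquad s_i=f_i^TM^{-1}f_i.\]
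Then $\sum_{i=0}^{2m}s_i=m$ and $\det(M-f_if_i^T)=(1-s_i)\det M$. By maximality $s_0$ is the least of the $s_i$, so $s_0\le1/2$. For $v\in V$ the Cauchy--Schwarz inequality gives
\[f_0(v)^2\le s_0\,v^TMv\le\frac12\sum_{i=0}^{2m}f_i(v)^2.\]
As $f_0$ was arbitrary, $\|v\|^2\le\sum_{i=1}^{2m}f_i(v)^2$. Now extend the $f_i$ and finish as in Lemma \ref{auer}, with Lipschitz constant $1+\sqrt{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Take $V_n$ and $d_n$ as in the proof of Proposition \ref{det}, with $\lambda=2$. Let the $g_j$ be the functionals $f_{n,i}/(n^2d_n)$, $1\le i\le2d_n$, where the $f_{n,i}$ now come from Lemma \ref{span}. Then $\sum\|g_j\|\le4$, so $p(z)=(\sum_jg_j(z)^2)^{1/2}$ is a continuous seminorm. For $\tau(X)<t<2$, $z\in X-X$ and every $n$,
\[\|z\|\le n^2d_n\,p(z)+2(1+\sqrt{2d_n})\,2^{-n}\le C\left(2^{tn}p(z)+2^{-(1-t/2)n}\right).\]
Hence $\|z\|\le C\,p(z)^{(2-t)/(2+t)}$ by Lemma \ref{opt}.

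Put $Lz=\sum g_j(z)\xi_j$, with independent standard Gaussian vectors $\xi_j\in\R^k$. This series converges in operator norm almost surely, since $\sum\|g_j\||\xi_j|$ has finite expectation. As $Lz$ has the same law as $p(z)\xi_1$, \eqref{small} holds with $K=2^k$. The theorem follows from Proposition \ref{rand} on taking $t$ close to $\tau(X)$.
\end{proof}

\subsection{An `orthogonal' sequence in $c_0$}

To see that the factor $(2-\tau)/(2+\tau)$ cannot be increased, fix $d>0$, let $(e_j)$ be the standard basis of $c_0$, and consider the compact set
\[A=\{0\}\cup\{j^{-1/d}e_j:j\ge1\}\subset c_0.\]
For small $\epsilon$, $N(A,\epsilon)$ is comparable to $\epsilon^{-d}$, so $\dB(A)=d$. Sets of this kind were introduced in \cite{BA}, and the obstruction $1/(1+d)$ below is due to Pinto de Moura \& Robinson \cite{DR}. To compute the thickness we use the well-known low-rank approximation of the identity matrix by random signs; see Alon \cite{Alon}, for example.

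\begin{lemma}
We have $\tau(A)=2d/(d+2)$. If a bounded linear map $L\colon c_0\to\R^k$ satisfies \eqref{holder} on $A$ with $\theta>0$, then
\[\theta<\frac1{1+d}=\frac{2-\tau(A)}{2+\tau(A)}.\]
\end{lemma}

\begin{proof}
Taking $x=j^{-1/d}e_j$ and $y=0$ in \eqref{holder} gives $|Le_j|\ge c\,j^{-(1/\theta-1)/d}$ for some $c>0$. But $\sum|Le_j|<\infty$ because $c_0^*=\ell_1$. Hence $\theta<1/(1+d)$.

Next, for $0<\epsilon<1$ set
\[\eta=\epsilon^{d/(d+2)},\qquad N=\lceil\epsilon^{-d}\rceil,\qquad m=\lceil4\eta^{-2}\log N\rceil.\]
Choose $u_1,\dots,u_N$ independently and uniformly from $\{\pm m^{-1/2}\}^m$. For $i\ne j$, Hoeffding's inequality shows that $|u_i\cdot u_j|>\eta$ has probability at most $2e^{-m\eta^2/2}\le2N^{-2}$. So for some choice, $|u_i\cdot u_j|\le\eta$ for all $i\ne j$. The subspace
\[W=\Big\{\sum_{i=1}^N(u_i\cdot y)\,e_i:y\in\R^m\Big\}\]
then passes within $\eta$ of each $e_j$ with $j\le N$, as we see by taking $y=u_j$.

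If $\eta^{-2}<j\le N$, it follows that $\dist(j^{-1/d}e_j,W)\le\eta^{1+2/d}=\epsilon$. If $j>N$, then $j^{-1/d}e_j$ is within $\epsilon$ of $0$. Adjoining to $W$ the vectors $e_j$ with $j\le\eta^{-2}$, we obtain $d(A,\epsilon)\le m+\eta^{-2}$, and so $\tau(A)\le2d/(d+2)$. If this inequality were strict, Theorem \ref{two} with large $k$ would give an embedding with $\theta>1/(1+d)$, which we have just excluded.
\end{proof}

\section{Conclusion}

Placing a seminorm between $\|z\|$ and $|Lz|$ reduces Theorem \ref{main} to Auerbach's lemma, the volume of a ball in $\R^k$, and a union bound. It also shows that the restriction $\tau(X)<1$ comes from the factor $m+1$ in Lemma \ref{auer}. Replacing that factor by $1+\sqrt{2m}$ moves the threshold to $2$.

The thickness of the sets $A$ takes every value in $(0,2)$, so the exponent in Theorem \ref{two} is sharp in the limit $k\to\infty$. Letting $d\to\infty$ shows that the assumption $\tau(X)\le2$ guarantees no positive exponent independent of $\dB(X)$. We have not determined the best exponent for a fixed $k$.

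\end{document}
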